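# A nearest-point proof of the convergence of output sets of quantum channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins, Fukuda and Nechita proved that the output sets of a sequence of quantum channels converge to a convex set when the top eigenvalues of the adjoint channels converge. This holds even if only pure inputs are allowed. We give one short proof of both their mixed-input and pure-input theorems, using a nearest point and a dimension count. For output dimension $k$, their pure-input theorem requires $2k^4-3k^2+1$ eigenvalues to have a common limit. Our proof requires $\lfloor k^2/2\rfloor+1$. A small refinement gives $\lfloor k^2/2\rfloor$, which is optimal for $k=2$.

## 1. The theorem

Fix $k\ge2$; the case $k=1$ is trivial. Let $H_k$ be the space of Hermitian $k\times k$ matrices. It has real dimension $k^2$, inner product $\langle A,B\rangle=\operatorname{Tr}(AB)$, and norm $\|A\|=\langle A,A\rangle^{1/2}$. Let $D_N$ be the set of $N\times N$ density matrices. Write $\lambda_1\ge\lambda_2\ge\cdots$ for the eigenvalues of a Hermitian matrix.

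A *channel* is a completely positive, trace-preserving linear map $\Phi:M_N\to M_k$. Its adjoint $\Phi^*$ is defined by $\operatorname{Tr}(\rho\,\Phi^*(A))=\operatorname{Tr}(\Phi(\rho)A)$. The adjoint is positive and satisfies $\Phi^*(I)=I$.

For channels $\Phi_n:M_{N_n}\to M_k$, put

$$
K_n=\Phi_n(D_{N_n}),\qquad L_n=\{\Phi_n(xx^*):x\in\mathbb C^{N_n},\ \|x\|=1\}.
$$

Both sets are compact. The set $K_n$ is convex, but $L_n$ need not be.

The sequence satisfies **condition $\mathcal C_m$** if $N_n\ge m$ for large $n$ and, for every $A\in D_k$, the numbers

$$
\lambda_1(\Phi_n^*(A)),\ \dots,\ \lambda_m(\Phi_n^*(A))
$$

converge to a common limit $f(A)$. In that case, define the compact convex set

$$
K=\{X\in D_k:\ \langle A,X\rangle\le f(A)\ \text{ for all }A\in D_k\}.
$$

In [CFN] the condition is stated for the matrices $P_n(A\otimes I)P_n=V_n\Phi_n^*(A)V_n^*$, where $V_n$ is a Stinespring isometry and $P_n=V_nV_n^*$. This is the same condition. The nonnegative eigenvalues of $\Phi_n^*(A)$ are only padded with zeros, and taking $A=I/k$ forces $N_n\ge m$ for large $n$.

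As in [CFN], $K^\circ$ is the interior of $K$ in the hyperplane $\{X\in H_k:\operatorname{Tr}X=1\}$. A point belongs to $\liminf S_n$ if it belongs to all but finitely many $S_n$, and to $\limsup S_n$ if it belongs to infinitely many.

**Theorem 1.** *Assume $\mathcal C_m$, and suppose that either*

* *(a) $S_n=K_n$ and $m=1$, or*
* *(b) $S_n=L_n$ and $2m>k^2$.*

*Then*

$$
K^\circ\subseteq\liminf_{n\to\infty}S_n\subseteq\limsup_{n\to\infty}S_n\subseteq K .
$$

The two main theorems of [CFN, §3] are part (a), and part (b) with $m=(2k^2-3)k^2+1$.

### Previous proofs

Belinschi, Collins and Nechita [BCN] treated Haar-random subspaces. Collins, Fukuda and Nechita [CFN] simplified that argument and proved the general theorems. Their proof has four stages:

1. Steinitz's theorem surrounds a point of $K^\circ$ by at most $2k^2-2$ extreme points of $K$.
2. Straszewicz's theorem replaces these by exposed points.
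3. Each exposed point is shown to be a limit of outputs.
4. For pure inputs, the approximating vectors are chosen inductively so that their Schmidt decompositions occupy mutually orthogonal subspaces of the environment.

For mixed inputs there is a shorter, standard route through support functions. It is used to prove Hausdorff convergence by Leung, Lovitz, Nechita and Wu [LLNW, §III] and by Lovitz and Wu [LW, §1.2]. A support function determines only the convex hull of a set, so this route does not by itself give (b). The only earlier proof of the general pure-input theorem that I know is the one in [CFN].

### What is new

The contribution is the proof of (b), which dispenses with all four stages and proves (a) at the same time. It uses no extreme or exposed points, no dilation, no Schmidt decomposition and no induction. Its tools are compactness, rank–nullity, the spectral theorem, and the fact that $B\le C$ implies $\lambda_j(B)\le\lambda_j(C)$. Complete positivity is never used, so the theorem holds for all positive trace-preserving maps.

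The hypothesis for pure inputs is also weaker:

| | sufficient $m$ | $k=2$ | $k=3$ | $k=4$ |
|---|---|---|---|---|
| [CFN] | $2k^4-3k^2+1$ | 21 | 136 | 465 |
| Theorem 1 | $\lfloor k^2/2\rfloor+1$ | 3 | 5 | 9 |
| Proposition 4 | $\lfloor k^2/2\rfloor$ | 2 | 4 | 8 |

The ingredients have precedents. Taking a nearest point is the classical way to separate a point from a convex set. Cancelling cross terms, so that a superposition acts as a mixture, is the purpose of stage 4 in [CFN] and is familiar from joint numerical ranges [LP]. Related dimension counts give the index conditions for quadratic maps in control theory [AS, Ch. 20] and the eigenvalue bounds at second-order critical points of Burer–Monteiro problems [BVB, §3]. No result from these works is used below.

## 2. The proof

The idea is that separation by a nearest point does not need the whole set to be convex. It needs only one suitable segment starting at the nearest point.

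**Lemma 2.** *Let $\Phi:M_N\to M_k$ be a channel and let $m\le N$. Suppose that either*

* *(a) $S=\Phi(D_N)$ and $m=1$, or*
* *(b) $S=\{\Phi(xx^*):\|x\|=1\}$ and $2m>k^2$.*

*Let $X\in H_k$, let $Y$ be a point of $S$ nearest to $X$, and put $A=X-Y$. Then*

$$
\lambda_m(\Phi^*(A))\le\langle A,Y\rangle .
$$

*Proof.* Let $W\subseteq\mathbb C^N$ be the span of orthonormal eigenvectors for the $m$ largest eigenvalues of $\Phi^*(A)$. We claim that, for some unit vector $y\in W$, the segment from $Y$ to $Z=\Phi(yy^*)$ lies in $S$.

In case (a) any unit vector of $W$ will do, since $S$ is convex. In case (b), write $Y=\Phi(xx^*)$ with $\|x\|=1$. Since $\dim_{\mathbb R}W=2m>k^2$, the real-linear map

$$
W\to H_k,\qquad y\mapsto\Phi(xy^*+yx^*)
$$

vanishes at some unit vector $y$. For $0\le t\le1$, the vector $z=\sqrt{1-t}\,x+\sqrt t\,y$ then satisfies

$$
\Phi(zz^*)=(1-t)Y+tZ .
$$

Taking traces gives $\|z\|=1$, which proves the claim.

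Since $Y$ is nearest to $X$, we have $\|A-t(Z-Y)\|^2\ge\|A\|^2$ for $0<t\le1$. Expanding, dividing by $t$ and letting $t\to0$ gives $\langle A,Z\rangle\le\langle A,Y\rangle$. Finally, $y\in W$ gives $\lambda_m(\Phi^*(A))\le y^*\Phi^*(A)y=\langle A,Z\rangle$. ∎

**Proof of Theorem 1.** Every $A\in H_k$ can be written as $sB-cI$ with $B\in D_k$, $s>0$ and $c\in\mathbb R$. Since $\Phi_n^*(I)=I$, the convergence in $\mathcal C_m$ holds for $A$, with limit $f(A):=sf(B)-c$. Likewise, $\langle A,X\rangle\le f(A)$ for all $X\in K$ and all $A\in H_k$.

Suppose $X\in S_n$ for infinitely many $n$. For these $n$ and every $A$, we have $\langle A,X\rangle\le\lambda_1(\Phi_n^*(A))$. Passing to the limit gives $X\in K$. This is the last inclusion, and the middle one is trivial.

For the first inclusion, suppose that $X\in K^\circ$ but $X\notin S_n$ for infinitely many $n$. For large such $n$, take $Y_n\in S_n$ nearest to $X$ and put $A_n=(X-Y_n)/\|X-Y_n\|$. By Lemma 2,

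$$
\lambda_m(\Phi_n^*(A_n))\le\langle A_n,Y_n\rangle\le\langle A_n,X\rangle .
$$

Pass to a subsequence along which $A_n\to A$. Then $\|A\|=1$ and $\operatorname{Tr}A=0$. Applying the positive unital map $\Phi_n^*$ to the inequality $A\le A_n+\|A-A_n\|I$, we obtain

$$
\lambda_m(\Phi_n^*(A))\le\langle A_n,X\rangle+\|A-A_n\| .
$$

In the limit, $f(A)\le\langle A,X\rangle$. But $X\in K^\circ$, so $X+\delta A\in K$ for some $\delta>0$, and hence $\langle A,X\rangle+\delta\le f(A)$. This is a contradiction. ∎

Both main theorems of [CFN] are now proved.

## 3. Two complements

Nothing in this section is needed for Theorem 1.

### An error bound

Lemma 2 also bounds the Hausdorff distance $d_H$ between $S_n$ and $K$. This is informative even when $K^\circ$ is empty. With $f$ extended to $H_k$ as above, put

$$
\varepsilon_n=\sup_{\|A\|=1}\ \max_{1\le j\le m}\ \bigl|\lambda_j(\Phi_n^*(A))-f(A)\bigr|
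$$

for every $n$ with $N_n\ge m$.

**Proposition 3.** *Under the hypotheses of Theorem 1, $K$ is nonempty and $d_H(S_n,K)\le\varepsilon_n\to0$. Moreover, $X\in S_n$ whenever $K$ contains the closed ball of radius $\varepsilon_n$ about $X$ in the trace-one hyperplane.*

*Proof.* The inequality $A\le B+\|A-B\|I$ shows that each function $A\mapsto\lambda_j(\Phi_n^*(A))$ is $1$-Lipschitz. Pointwise convergence is therefore uniform on the unit sphere, so $\varepsilon_n\to0$.

Suppose that $K$ contains the closed ball of radius $r\ge0$ about $X$ in the hyperplane, and that $X\notin S_n$. Let $Y\in S_n$ be nearest to $X$, and put $A=(X-Y)/\|X-Y\|$. By Lemma 2,

$$
r+\|X-Y\|=\langle A,X+rA\rangle-\langle A,Y\rangle\le f(A)-\lambda_m(\Phi_n^*(A))\le\varepsilon_n .
$$

Thus $r<\varepsilon_n$, which proves the last assertion. Taking $r=0$ shows that every point of $K$ is within $\varepsilon_n$ of $S_n$.

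The other direction is the usual support-function argument. Given $A\in H_k$, choose $Z_n\in L_n$ with $\langle A,Z_n\rangle=\lambda_1(\Phi_n^*(A))$. Any limit point $Z$ of $(Z_n)$ satisfies $\langle A,Z\rangle=f(A)$. It lies in $K$, because $\langle B,Z_n\rangle\le\lambda_1(\Phi_n^*(B))$ for every $B$. Hence $K$ is nonempty and $f(A)=\max_{Z\in K}\langle A,Z\rangle$.

Now let $X\in S_n\setminus K$, let $Y\in K$ be nearest to $X$, and put $A=(X-Y)/\|X-Y\|$. Since $K$ is convex, $Y$ maximizes $\langle A,\cdot\rangle$ on $K$. Therefore

$$
\|X-Y\|=\langle A,X\rangle-f(A)\le\lambda_1(\Phi_n^*(A))-f(A)\le\varepsilon_n .
$$

∎

### How small can $m$ be?

Two of the $k^2$ real equations solved in Lemma 2 can be dropped.

**Proposition 4.** *For $S_n=L_n$, Theorem 1 and Proposition 3 hold whenever $m\ge\lfloor k^2/2\rfloor$. The conclusion of Theorem 1 can fail for $m=k-1$.*

*Proof.* The condition $m\ge\lfloor k^2/2\rfloor$ is equivalent to $2m>k^2-2$. Lemma 2 was applied only to points $X$ of trace one, so it suffices to prove Lemma 2(b) for such $X$ under this condition.

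Keep the notation $Y=\Phi(xx^*)$, $A$ and $W$ from that proof. Now $\operatorname{Tr}A=0$, and we may assume $A\neq0$. Define the real-linear map

$$
T:W\to H_k,\qquad T(y)=\Phi(xy^*+yx^*)-2\operatorname{Re}(x^*y)\,Y .
$$

Its values are traceless. For a unit vector $y\in W$ and real $t$ with $|t|<1$, put $Z=\Phi(yy^*)$ and $z=x+ty$. Then $S$ contains the point

$$
\frac{\Phi(zz^*)}{\|z\|^2}=Y+\frac{t\,T(y)+t^2(Z-Y)}{\|x+ty\|^2}. \tag{1}
$$

The squared distance from this point to $X$ is minimal at $t=0$. Differentiating there gives $\langle A,T(y)\rangle=0$.

So $T$ maps $W$ into $\{I,A\}^\perp$, which has dimension $k^2-2<2m$. Choose a unit vector $y\in W$ with $T(y)=0$. By (1), $S$ contains $Y+s(Z-Y)$ for arbitrarily small $s>0$. The last paragraph of the proof of Lemma 2 now applies, with these values of $s$ in place of $t$.

For the negative statement, let every $\Phi_n$ be the partial trace $M_k\otimes M_{k-1}\to M_k$. Then $\Phi_n^*(A)=A\otimes I_{k-1}$. So $\mathcal C_{k-1}$ holds with $f(A)=\lambda_1(A)$, and $K=D_k$. Every element of $L_n$ has rank at most $k-1$. Hence $I/k\in K^\circ$ belongs to no $L_n$. ∎

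The least $m$ for which $\mathcal C_m$ implies the pure-input conclusion therefore lies between $k$ and $\lfloor k^2/2\rfloor$. For qubit outputs it is exactly $2$. We do not determine it for $k\ge3$.
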